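\documentclass{amsart}
\usepackage{amssymb,array}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\TT{\mathbb T}
\newcommand\ZZ{\mathbb Z}
\newcommand\sA{\mathcal A}
\newcommand\sH{\mathcal H}
\newcommand\sL{\mathcal L}
\newcommand\sO{\mathcal O}
\newcommand\sR{\mathcal R}
\newcommand\sW{\mathcal W}
\newcommand\sX{\mathcal X}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}

\title[Surfaces in $\PP^3$ and everywhere nonreduced moduli spaces]
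{Surfaces in $\PP^3$ of almost every degree deform to surfaces with
everywhere nonreduced moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horikawa showed that quintic surfaces are not dense in their connected
component of the moduli space. Catanese, Liu and Pignatelli found a
weighted complete intersection with the same property, for which the
extra irreducible component is everywhere nonreduced.

In this article we prove that the second phenomenon is the typical one
for ordinary surfaces in $\PP^3$. For all degrees $d$ outside a set of
density zero, the component of hypersurfaces meets at least
$(\log d)^{\log 2-o(1)}$ everywhere nonreduced components, in which
every canonical model is singular. Such a component exists as soon as
$d$ has a divisor $2+k^2m$ with $k\geq 3$, $m\geq1$, for instance for
$d=11$. We also show that surfaces of degree $d$ have limits with
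rational double points which are not hypersurfaces whenever $d-1$ is
divisible by a square, or $d-2$ by an odd square, different from $1$.

The surfaces are written down in a toric format. Their small
deformations are controlled by following one relation of the graded
ring, so that no obstruction has to be computed.
\end{abstract}
\maketitle

\section{Introduction}

Smooth surfaces of degree $d\geq 5$ in $\PP^3$ are the most familiar
surfaces of general type. Their small deformations are unobstructed and
are again hypersurfaces, so the closure of their locus is an irreducible
component $M_{\sH}$ of the Gieseker moduli space. Much less is known
about their deformations in the large, that is, about the connected
component $M_d$ containing $M_{\sH}$.

The classical case is $d=5$. Horikawa \cite{Ho5} proved that $M_5$ has
two irreducible components: on the second one the canonical system has a
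base point and maps the surface onto a quadric. Griffin \cite{Gr} gave
equations for the passage from one component to the other, and Horikawa
later studied sextics \cite{Ho6}.

In composite degree, Mori \cite{Mo} constructed specializations of
hypersurfaces to covers of hypersurfaces of lower degree. He asked
whether, in prime degree and in dimension at least three, every smooth
specialization is a hypersurface; see \cite{OS} for the degrees $5$ and
$7$. Further limits come from degenerations of the ambient projective
space \cite{DeV,CLS}. In this way one obtains nonplanar limits of plane
curves whose degree is a Markov number \cite{DS}, and limits with
canonical singularities of hypersurfaces whose degree is divisible by
the product of a Markov triple \cite{DLT}. Such limits lie in $M_{\sH}$
by construction, and by themselves they do not show that $M_d$ has other
components.

Our starting point is the work of Catanese, Liu and Pignatelli \cite{CLP}
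on even surfaces with $K^2=8$, $p_g=4$, $q=0$. There the complete
intersections of type $(6,6)$ in $\PP(1,1,2,3,3)$ fill an open set of
one component. It meets a second one, on which the canonical system has
base points and all canonical models are singular. By the theorem of
Burns and Wahl \cite{BW} the second component is \emph{everywhere
nonreduced}: the Kuranishi space of the minimal model of its general
member is nonreduced at every point. Many everywhere nonreduced
components have been constructed \cite{Ca89}, and by Vakil \cite{Va} all
singularity types occur on moduli spaces of surfaces. The example of
\cite{CLP} raises the question whether such components can also be
reached by deforming ordinary hypersurfaces. We show that they can, in
almost every degree.

\begin{theorem}\label{main}
Let $\nu(d)$ be the number of irreducible components of $M_d$ which meet
$M_{\sH}$, contain only singular canonical models, and are everywhere
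nonreduced.
\begin{enumerate}
\item[(i)] For every $\eta>0$ we have $\nu(d)\geq(\log d)^{\log 2-\eta}$
for all $d$ outside a set of natural density zero.
\item[(ii)] The function $\nu$ is unbounded on the prime numbers.
\item[(iii)] If $11$ divides $d$, there is such a component whose
general member has at least $d/11$ nodes.
\end{enumerate}
\end{theorem}

Thus, for almost all $d$, a smooth surface of degree $d$ is deformation
equivalent to a surface none of whose small deformations has ample
canonical bundle. When $d$ is even these are even surfaces.

Every canonical model $X$ in $M_d$ carries a unique line bundle $L$ with
$(d-4)L\equiv K_X$, which for a hypersurface is the hyperplane bundle.
The components are told apart by the behaviour of $|L|$, and Theorem
\ref{main} is a consequence of the following statement.

\begin{theorem}\label{components}
Let $e\in\{1,2\}$, let $k>e$ and $m,j\geq 1$ be integers, and put
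\[
d=j\,(e+k^2m).
\]
Then $M_d$ has an irreducible component $M_{e,k,j}\neq M_{\sH}$ with the
following properties.
\begin{enumerate}
\item[(i)] For the general $X$ in $M_{e,k,j}$ we have $h^0(X,L)=4$, and
$|L|$ maps $X$ onto a surface of degree $k$. The system $|L|$ has
exactly $j$ base points. They are smooth points of $X$ if $e=1$, and
nodes if $e=2$.
\item[(ii)] $M_{e,k,j}\cap M_{\sH}$ contains a canonical model on which
$|L|$ has base points. It is a limit of surfaces of degree $d$ in
$\PP^3$, but is not isomorphic to such a surface.
\item[(iii)] If $e=2$, then every canonical model in $M_{e,k,j}$ is
singular, and $M_{e,k,j}$ is everywhere nonreduced.
\end{enumerate}
\end{theorem}

The smallest case, $e=m=j=1$ and $k=2$, is Horikawa's second component.
Part (ii) gives a negative answer to the analogue of Mori's question for
canonical models of surfaces, for every prime $d\geq5$ such that $d-1$
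or $d-2$ is not squarefree. These primes include $11$, $19$, $47$ and
$83$.

The proof has three steps. We first construct a family of surfaces
$X_\epsilon$ as quotients of complete intersections by a two-dimensional
torus. For $k=2$ this is a toric way of writing equations of the kind
found by Griffin, and the factor $j$ comes from Mori's covering
construction. The system $|L|$ maps $X_\epsilon$ onto the surface
\[
qA=\ell^{k-1}(\ell+\epsilon\ell'),
\]
where $\ell,\ell'$ are linear forms, $\deg q=e$ and $\deg A=k-e$.

Next we show that $X_0$ is a limit of hypersurfaces. The graded ring of
$X_0$ has a generator $y$ of degree $k$, and we replace the relation
$qA=\ell^k$ by $qA-\ell^k=s^ky$. We only need to extend this deformation
over a Zariski open set, because a comparison of volumes then identifies
the limit.

Finally we show that for $\epsilon\neq0$ no deformation can bring $y$
into the relation of degree $k$. Near a base point, a deformed surface
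then lies in the affine cone over a surface of degree $k>e$, and a
rescaling argument shows that it must keep a point of multiplicity $e$
at the vertex.

Unlike \cite{Ho5} and \cite{CLP}, we do not determine all the components
of $M_d$. Our construction says nothing about primes such as $23$ or
$31$, for which $d-1$ and $d-2$ are both squarefree, nor about Mori's
question in dimension at least three.

\section{Preliminaries}

\subsection{Notation}
We work over $\CC$. A \emph{canonical model} is a projective surface $X$
with at most rational double points and with $K_X$ ample; its minimal
resolution is denoted by $S$. A \emph{node} is a singularity of type
$A_1$. Linear equivalence is denoted by $\equiv$, and $\Def(X)$ is the
Kuranishi space. If a surface $V$ is birational to a canonical model
$X$, we put $\vol(V)=K_X^2$. We refer to \cite{Guide} for the basic
facts on the moduli space.

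We write $x$ for $(x_0,\dots,x_3)$, and a \emph{form} is a homogeneous
polynomial in $x$. Bertini's theorem is used as follows. Let $Y$ be a
smooth variety, $x\colon Y\to\CC^4\setminus\{0\}$ a morphism and
$\theta$ a regular function on $Y$. Then for a general form $F$ of given
degree the scheme $\{F(x)=\theta\}$ is empty or smooth of codimension
one. Indeed, the pairs $(p,F)$ with $F(x(p))=\theta(p)$ form an affine
bundle over $Y$, and generic smoothness applies.

\subsection{Deformations of canonical and minimal models}

\begin{lemma}\label{root}
Let $X$ be in $M_d$, $d\geq5$. There is a unique line bundle $L$ on $X$
with $(d-4)L\equiv K_X$, and it extends to every small deformation of
$X$.
\end{lemma}

\begin{proof}
The surface $S$ is deformation equivalent to a smooth surface of degree
$d$. So it is simply connected, and $K_S$ has a unique root of order
$d-4$. This root has degree zero on the $(-2)$-curves, hence descends to
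$X$ by \cite{Ar}. If $\sX\to B$ is a small deformation, then $\sX$
retracts onto $X$. So the obstruction in
$H^2(\sX,\mu_{d-4})=H^2(X,\mu_{d-4})$ to extracting a root of
$\omega_{\sX/B}$ vanishes.
\end{proof}

The next lemma is the standard consequence of the theorem of Burns and
Wahl, used in the same way in \cite{Ca89} and \cite{CLP}.

\begin{lemma}\label{BW}
Suppose that a canonical model $X$ has a node which persists in all the
fibres of the Kuranishi family. Then $\Def(S)$ is nonreduced at every
point.
\end{lemma}

\begin{proof}
By \cite{BW}, $\Def(S)=\Def(X)\times_{\sL_X}\sL_S$. Here $\sL_X$ is the
product of the semiuniversal deformation spaces of the singular points,
and $\sL_S\to\sL_X$ is the product of their Weyl covers. For a node this
cover is $\tau\mapsto\lambda=\tau^2$. Hence $\Def(S)$ is the subspace
$\{\tau^2=\lambda\}$ of $D\times\CC$ for some complex space $D$, and
$\lambda$ is nilpotent on $D$ by assumption. So $\tau$ is a nonzero
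nilpotent element of every local ring of $\Def(S)$.
\end{proof}

\subsection{Recognizing a limit from its volume}
The following two lemmas are of a well-known kind; compare the numerical
criteria in \cite[Chapter 5]{Ko}. We prove the version that we need.

\begin{lemma}\label{volume}
Let $V$ be a normal projective surface birational to a canonical model
$X$. Let $D$ be an effective divisor such that $K_V+D$ is $\QQ$-Cartier
and nef. Then $K_X^2\leq (K_V+D)^2$. If equality holds and $K_V+D$ is
ample, then $D=0$ and $V\cong X$.
\end{lemma}

\begin{proof}
On the minimal resolution $\tilde V$ of $V$, let $N$ be the pull back of
$K_V+D$ and $M$ the pull back of $K_X$. Then $N=K_{\tilde V}+E$ and
$K_{\tilde V}=M+E'$, where $E,E'$ are effective $\QQ$-divisors and $E$
pushes forward to $D$. Since $M$ and $N$ are nef,
\[
N^2-M^2=(E+E')(N+M)\geq0 .
\]
In case of equality $(E+E')N=(E+E')^2=0$, so $E=E'=0$ by the Hodge index
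theorem. If $K_V+D$ is ample, then $V$ is the Proj of the canonical ring
of $\tilde V$.
\end{proof}

\begin{lemma}\label{limit}
Let $\sW\to B$ be a projective morphism from a normal threefold onto a
smooth curve, with irreducible general fibre $W$. Assume that the fibre
over $0\in B$ has a component of multiplicity one which is birational to
a canonical model $X$. Then $W$ is of general type and
$\vol(W)\geq K_X^2$. If equality holds, then $X$ is the limit in the
moduli space of the canonical models of the general fibres.
\end{lemma}

\begin{proof}
Take a semistable reduction near $0$ and run the semistable minimal
model program \cite[Chapter 7]{KM}. Exceptional divisors over a smooth
threefold are uniruled. So are the divisors contracted by the program or
by the map to the relative canonical model, and the components of the
fibres over $B$ of a Mori fibre space \cite{Ka}. Since $X$ is not
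uniruled, all these models have a component of the special fibre
birational to $X$, and the program ends with a minimal model.

The special fibre of this model is reduced. Let $V_i$ be the
normalizations of its components and $D_i$ the conductors. The canonical
divisor restricts to the nef divisor $K_{V_i}+D_i$, so the general fibre
has
\[
K^2=\sum_i(K_{V_i}+D_i)^2\geq K_X^2>0
\]
by Lemma \ref{volume}. This proves the first assertion.

The same formula holds on the relative canonical model. Its special
fibre is semi log canonical \cite{KSB}, in particular $S_2$, and all the
$K_{V_i}+D_i$ are ample. If $\vol(W)=K_X^2$, then by Lemma \ref{volume}
this fibre has only one component, its conductor is zero, and it is
isomorphic to $X$.
\end{proof}

\section{A family of surfaces}\label{family}

From now on $e,k,m,j$ are as in Theorem \ref{components}, and
\[
n=e+k^2m,\qquad d=jn .
\]

\subsection{The toric format}
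Let $\TT=(\CC^*)^2$ act on $\CC^{12}$ with the following coordinates and
weights:
\[
\begin{array}{ccc|cc|cccc}
x_0,\dots,x_3&y&w&a&b&u&v&r&z\\ \hline
1&k&n&0&e+1-k&1&k-e&km&km+1\\
0&0&0&1&k-1&-1&1-k&1-k&-1
\end{array}
\]
Choose general forms of the following degrees:
\[
\begin{array}{cccccccc}
\ell&\ell'&q&A&P_0&Q&W&f_0\\ \hline
1&1&e&k-e&km&km+e+1-k&n&d
\end{array}
\]
In particular $\ell,q,A,Q$ have no common zero in $\PP^3$, and neither
have $\ell,\ell',q,A$. Put
\[
\ell_\epsilon=\ell+\epsilon\ell',\qquad P=y^m+P_0,\qquad \zeta=az,\qquad
f=f_0+\bigl(y^{m(k-e)}\zeta^e\bigr)^j .
\]
The ring $\CC[x]/(Q,\ell,q,A)$ has socle degree $km+e-2<n$. So we can
write $W=QW_1+\ell W_2+qW_3+AW_4$ with forms $W_i$, and we set
\[
g=urW_1+uvW_2+u^kW_3+a^{k-2}v^2W_4 .
\]
Consider the $\TT$-homogeneous equations
\begin{equation}\label{format}
\begin{gathered}
\ell=au,\qquad q=bu^{k-1},\qquad A=a^{k-1}v,\qquad \ell_\epsilon=bv,\\
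P=a^{k-1}r,\qquad Q=br,\qquad z^k=g-y\,a^{k(k-2)}r^k,\qquad w^j=f .
\end{gathered}
\end{equation}
Let $\hat X_\epsilon$ be the subscheme that they define in the open set
$(x,y)\neq0$. They imply the relations
\begin{equation}\label{minors}
G_\epsilon:=qA-\ell^{k-1}\ell_\epsilon=0,\qquad
\ell_\epsilon P=AQ,\qquad qP=\ell^{k-1}Q .
\end{equation}

\begin{lemma}\label{quotient}
The geometric quotient $X_\epsilon=\hat X_\epsilon/\TT$ exists, and
$(x,y)$ defines a finite morphism $\psi\colon X_\epsilon\to\PP(1^4,k)$.
The weight $(1,0)$ defines an ample line bundle $L$ on $X_\epsilon$.

The sections $x_0,\dots,x_3$ of $L$ have exactly $j$ common zeros. If we
trivialize $L$ near such a point by a $k$-th root of $y$, then $x$
identifies the germ of $X_\epsilon$ with the germ at the origin of
\begin{equation}\label{germ}
\{\ell_\epsilon(1+P_0)=AQ,\quad q(1+P_0)=\ell^{k-1}Q\}\subset\CC^4 .
\end{equation}
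\end{lemma}

\begin{proof}
Take a monomial in $a,b,u,v,r$ whose second weight is zero. After
removing a power of $au$, it is a monomial in $a^{k-1},b$, of second
weight $k-1$, and in $u^{k-1},v,r$, of second weight $1-k$. So it is a
product of the right-hand sides of the first six equations
\eqref{format}, and therefore equals a polynomial in $x,y$. Since $z$
and $w$ satisfy monic equations, the part $R_\epsilon$ of second weight
zero of the ring defined by \eqref{format} is finite over $\CC[x,y]$.

The polynomials $\ell,q,A,P,Q$ have no common zero on $\hat X_\epsilon$,
so $(a,b)\neq0$ there. Let $(\lambda,\mu)\in\TT$ fix a point of
$\hat X_\epsilon$. If $x\neq0$, then $\lambda=1$ and $\mu^{k-1}=1$. If
$x=0$, then $y,P,a,r$ are nonzero, so $u=v=g=0$ and $z\neq0$. In this
case $\mu=1$ and $\lambda^k=\lambda^{km+1}=1$, so again $\lambda=1$.
Thus the stabilizers are finite, which shows that
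$X_\epsilon=\Proj R_\epsilon$ is a geometric quotient. They lie in the
kernel of the character $(1,0)$, so $L$ is a line bundle. It is ample
because $\psi$ is finite.

Near $x=0$ we use the slice $a=y=1$. The first six equations become
$u=\ell$, $v=A$, $r=P$, $b=Q/P$ together with \eqref{germ}. The last two
define an \'etale cover of degree $kj$, whose sheets are freely permuted
by the residual group $\mu_k$.
\end{proof}

The same construction over $\CC[\epsilon]$ makes the pairs
$(X_\epsilon,L)$ into a projective family over the affine line.

\subsection{The special member}
For $\epsilon=0$ we have $au=bv$. Since $(a,b)\neq0$, there is a unique
regular function $\sigma$ on $\hat X_0$, of weight $(k-e,-k)$, such that
$u=b\sigma$ and $v=a\sigma$. Then $g=\sigma W$. So $\hat X_0$ is the
subscheme of $\CC^{11}\setminus\{x=y=0\}$ defined by
\begin{gather}
\ell=ab\sigma,\quad q=b^k\sigma^{k-1},\quad A=a^k\sigma,\quad
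P=a^{k-1}r,\quad Q=br,\label{T}\\
z^k=\sigma W-y\,a^{k(k-2)}r^k,\label{z}\\
w^j=f.\label{w}
\end{gather}

\begin{proposition}\label{X0}
$X_0$ is a canonical model with $K_{X_0}\equiv(d-4)L$ and $L^2=d$. The
sections $x_i$ map it onto the irreducible surface
$Z_0=\{qA=\ell^k\}\subset\PP^3$. Their $j$ common zeros are smooth
points if $e=1$ and nodes if $e=2$.
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\textbf{Step 1: the points $x=0$.} We have $\deg AQ=km+1>1$ and
$\deg\ell^{k-1}Q=km+e>e$. So the tangent cone of \eqref{germ} is the
cone over $\Sigma=\{\ell=q=0\}\subset\PP^3$, which is a line or a smooth
conic. This gives the last assertion.

\textbf{Step 2: $\hat X_0$ is smooth of dimension $4$ where $x\neq0$.}
Let $\hat T$ be the scheme defined by \eqref{T} in the open set $x\neq0$
of the space with coordinates $x,y,a,b,\sigma,r$. By Bertini's theorem
$\hat T$ is smooth of dimension $4$, and the divisors $y=0$, $a=0$,
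$b=0$, $\sigma=0$, $r=0$ on it are smooth and cross normally. Any two of
them therefore meet in finitely many $\TT$-orbits.

By Bertini's theorem applied to $W$, the hypersurface \eqref{z} in
$\hat T\times\CC$ is smooth where $\sigma\neq0$. At a singular point
with $\sigma=0$ we have $z=0$, hence $yar=0$. So the point belongs to a
finite set of orbits which does not depend on $W$. At a chosen point of
each of these orbits, the differential
$W\,d\sigma-d(ya^{k(k-2)}r^k)$ vanishes for at most one value of $W$. A
general $W$ avoids these values. A last application of Bertini's
theorem, to $f_0$, shows that \eqref{w} defines a smooth cover with
smooth branch divisor.

\textbf{Step 3: the canonical class.} A point with nontrivial stabilizer
has $a=0$, $b\neq0$, and stabilizer $\mu_{k-1}$. As $\sigma$ has second
weight $-k$, it vanishes at such a point. So $\TT$ acts freely outside
finitely many orbits.

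The weights of the seven equations \eqref{T}--\eqref{w} add up to
$(2+k+n+2km+d,\,-k)$. Those of the eleven variables add up to
$(6+k+n+2km,\,-k)$. By adjunction $K_{X_0}\equiv(d-4)L$, which is ample
and Cartier. The singular points of $X_0$ with $x\neq0$ are thus
Gorenstein quotient singularities, that is, rational double points.

\textbf{Step 4: irreducibility and degree.} The open set
$U=\{\ell A\neq0\}=\{ab\sigma\neq0\}$ is smooth and dense in $X_0$.
Setting $a=1$, we identify it with the subscheme of the open set
$\ell A\neq0$ of $\PP(1^4,k,km+1,n)$ defined by
\begin{equation}\label{U}
qA=\ell^k,\qquad \ell P=AQ,\qquad \zeta^k+yP^k=AW,\qquad w^j=f .
\end{equation}
The surface $Z_0$ is singular only at the points $\ell=q=A=0$, so it is
irreducible. At the generic point of $\Sigma\subset Z_0$ the form $\ell$
is a local parameter, while $A$ and $Q$ are units.

Hence $y^m=AQ/\ell-P_0$ defines an extension of degree $m$ of the
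function field of $Z_0$, in which $y$ has a simple pole over $\Sigma$.
There $AW-yP^k$ has a pole of order $km+1$, which is prime to $k$. So
$\zeta$ generates a further extension of degree $k$. Finally $f$ has a
nonempty reduced divisor of zeros, so $w$ generates an extension of
degree $j$. Thus $X_0$ is irreducible, and $X_0\dashrightarrow Z_0$ has
degree $jkm$.

Two general linear combinations of the $x_i$ have intersection
multiplicity $e$ at each of the $j$ base points. Therefore
$L^2=k\cdot jkm+je=d$.
\end{proof}

\subsection{The graded ring}

\begin{proposition}\label{ring}
$H^1(X_0,iL)=0$ for all $i$. For $i\leq k$ the map
$\CC[x,y]_i\to H^0(X_0,iL)$ is surjective. It is injective for $i<k$,
and for $i=k$ its kernel is spanned by $G_0$.
\end{proposition}

\begin{proof}
Let $\sR$ be the quotient of $\CC[x,y,w,a,b,\sigma,r,z]$ by
\eqref{T}--\eqref{w}. The complement of $\hat X_0$ in $\Spec\sR$ is the
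union of the zero sets of the ideals $(a,b)$ and $(\sigma,r)$. These are
two planes meeting only at the origin. So $\sR$ is a complete
intersection of dimension $4$, and in particular has depth $4$. The
local cohomology and Mayer--Vietoris sequences give
\[
H^0(\hat X_0,\sO)=\sR,\qquad
H^1(\hat X_0,\sO)=H^2_{(a,b)}(\sR)\oplus H^2_{(\sigma,r)}(\sR).
\]
The group $H^p(X_0,iL)$ is the part of weight $(i,0)$ of
$H^p(\hat X_0,\sO)$.

The ring $\sR$ is spanned by monomials in which $z$ has exponent at most
$k-1$. So $H^2_{(a,b)}(\sR)=\sR_{ab}/(\sR_a+\sR_b)$ is spanned by such
monomials in which $a$ and $b$, and only they, have negative exponents.
These have negative second weight. Likewise $H^2_{(\sigma,r)}(\sR)$ is
spanned by monomials of second weight at least $k+(k-1)-(k-1)>0$. This
proves the vanishing.

Now assign to an element of weight $(\alpha,\beta)$ the number
$\alpha+\beta(k-e)/k$. This number is nonnegative for all the variables,
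and it is larger than $k$ for $z$ and $w$. So a monomial of weight
$(i,0)$ with $i\leq k$ involves neither $z$ nor $w$. Since its second
weight is zero, it has at least as many factors $a$ or $b$ as factors
$\sigma$. It can thus be rewritten in terms of $x,y,a,b,u,v,r$, and it
is a polynomial in $x,y$ by the proof of Lemma \ref{quotient}.

A relation of degree at most $k$ cannot involve $y$, because $y$ does
not vanish at the points $x=0$. So it is a multiple of the equation of
$Z_0$.
\end{proof}

\begin{corollary}\label{Xeps}
For small $\epsilon$ the surfaces $X_\epsilon$ form a flat family of
canonical models. For $i=1$ and $i=k$ the statements of Proposition
\ref{ring} hold for $X_\epsilon$, with $G_\epsilon$ in place of $G_0$.
The system $|L|$ maps $X_\epsilon$ onto the irreducible surface
$\{G_\epsilon=0\}$.
\end{corollary}

\begin{proof}
The eight equations \eqref{format} define for $\epsilon=0$ a scheme of
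codimension eight. So the family $\hat X_\epsilon$, and with it its
quotient, is flat along the fibre over $0$. The other assertions are
open conditions, given the vanishing of $H^1$ and the first relation in
\eqref{minors}.
\end{proof}

\begin{example}
For $(e,k,m,j)=(1,2,1,1)$ the surface $X_\epsilon$ has $K^2=5$, $p_g=4$,
and its canonical map has degree two onto a quadric, which is a cone
exactly for $\epsilon=0$. These are Horikawa's numerical quintics with a
base point \cite{Ho5}.

For $(e,k,m,j)=(2,3,1,1)$ we get $d=11$. The system $|L|$ has one base
point, which is a node, and it defines a map of degree three onto a
cubic surface.
\end{example}

\section{The component of hypersurfaces}

\begin{proposition}\label{smoothing}
The canonical model $X_0$ belongs to $M_{\sH}$.
\end{proposition}

\begin{proof}
In the open set $\ell A\neq0$ of $\PP(1^4,k,km+1,n)$ we deform the
equations \eqref{U} as follows:
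\begin{equation}\label{Us}
\begin{aligned}
qA-\ell^k&=s^ky,&\qquad \ell P-AQ&=s\zeta,\\
\zeta^k+yP^k&=A(W+sw),& w^j&=f .
\end{aligned}
\end{equation}
For $s\neq0$ the first two equations express $y$ and $\zeta$ as forms,
of degrees $k$ and $km+1$. After this substitution,
\[
s^k(\zeta^k+yP^k)=(\ell P-AQ)^k+(qA-\ell^k)P^k .
\]
The terms $\ell^kP^k$ cancel, so the right-hand side is divisible by
$A$. The third equation therefore expresses $w$ as a form of degree $n$.
The last equation becomes a form of degree $d$, and the fibre of
\eqref{Us} over $s$ is the part of its zero locus in $\PP^3$ where
$\ell A\neq0$.

The fibre over $s=0$ is the smooth irreducible surface $U$, of
codimension four. So \eqref{Us} is smooth over the $s$-line along $U$.
Take the irreducible component containing $U$, complete it to a normal
variety projective over the line, and pass to the Stein factorization.
We obtain a morphism $\sW\to B$ as in Lemma \ref{limit}, with $X=X_0$.
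Its general fibre is birational to an irreducible surface
$Y\subset\PP^3$ of degree $\delta\leq d$.

By Lemma \ref{limit}, $Y$ is of general type, so $\delta\geq5$. On the
normalization of $Y$, the sum of the canonical divisor and of the
conductor is the pull back of $\sO(\delta-4)$. Proposition \ref{X0} and
Lemmas \ref{limit} and \ref{volume} now give
\[
d(d-4)^2=K_{X_0}^2\leq\vol(Y)\leq\delta(\delta-4)^2\leq d(d-4)^2 .
\]
So equality holds throughout. By Lemma \ref{volume}, $Y$ is a surface of
degree $d$ with at most rational double points, hence it lies in
$M_{\sH}$. By Lemma \ref{limit}, $X_0$ is a limit of such surfaces.
\end{proof}

In particular $X_\epsilon$ lies in $M_d$ for small $\epsilon$, and the
line bundle $L$ of Section \ref{family} is the one of Lemma \ref{root}.

\section{Deformations of the general member and the moduli space}

Fix a small $\epsilon\neq0$, and write $X=X_\epsilon$ and
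$G=G_\epsilon$. Choose coordinates such that $x_0=\ell_\epsilon$, and
put $x'=(x_1,x_2,x_3)$. The restriction $\bar q(x')$ of $q$ to $x_0=0$
defines a line if $e=1$ and a smooth conic if $e=2$.

Let $\pi\colon\sX\to B$ be the Kuranishi family of $X$, restricted to
the reduced germ $B=\Def(X)_{\mathrm{red}}$, and let $X_t$ denote its
fibre over $t\in B$. By Lemma \ref{root}, $L$ extends to a line bundle
$\sL$. By Corollary \ref{Xeps} and base change, $\pi_*\sL$ and
$\pi_*\sL^k$ are free and commute with base change. So the sections
$x_i$ and $y$ extend; we keep their names. They define a finite morphism
\[
\Psi\colon\sX\to\PP(1^4,k)\times B .
\]
The map $\sO_B[x,y]_k\to\pi_*\sL^k$ is surjective, and its kernel is
free of rank one. It is generated by a relation
\begin{equation}\label{relation}
\mathcal G(x,t)=\gamma(t)\,y,\qquad \mathcal G(x,0)=G,\quad\gamma(0)=0 .
\end{equation}
Since $B$ is reduced, a function on $B$ is zero if it vanishes along
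every arc $(\CC,0)\to(B,0)$. We shall use this twice.

\subsection{The relation of degree $k$}
The next lemma is the only place where we use that $\epsilon\neq0$.

\begin{lemma}\label{notci}
There is no homogeneous polynomial $F\in\CC[x,y]$ such that
$\psi(X)=\{G=F=0\}$ as sets.
\end{lemma}

\begin{proof}
The point $o=\{x=0\}$ of $\PP(1^4,k)$ lies on $\psi(X)$, and
$P(o)\neq0$. By \eqref{minors}, a point of $\psi(X)$ with $\ell=A=0$ and
$P\neq0$ satisfies $\ell_\epsilon=q=0$. As $\epsilon\neq0$, the forms
$\ell,\ell',q,A$ all vanish there, so the point is $o$. Thus $o$ is an
isolated point of $\psi(X)\cap\{\ell=A=0\}$.

On the other hand $G$ lies in the ideal $(\ell,A)$. If $F$ existed, this
intersection would be defined by the three equations $\ell=A=F=0$ in the
fourfold $\PP(1^4,k)$, and it could not have an isolated point.
\end{proof}

\begin{proposition}\label{gamma}
The function $\gamma$ in \eqref{relation} is identically zero.
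\end{proposition}

\begin{proof}
Suppose not. Pulling back along an arc, we may regard $\sX$ as a flat
projective scheme over $O=\CC\{t\}$, with $0\neq\gamma\in O$. Let $K$ be
the fraction field of $O$, and put
\[
\sA=O[x,y]/(\mathcal G-\gamma y).
\]
Then $t$ is not a zero divisor in $\sA$, the ring
$\sA/t\sA=\CC[x,y]/(G)$ is a domain, and $\sA[1/t]=K[x]$.

The image of $\Psi$ is defined by a homogeneous prime ideal
$\mathfrak p\subset\sA$ which does not contain $t$. Its generic fibre is
a surface in $\PP^3_K$, so $\mathfrak pK[x]$ is generated by one
homogeneous element $F$. Multiplying by a power of $t$, we may assume
$F\in\sA\setminus t\sA$; then $F\in\mathfrak p$. Every
$H\in\mathfrak p$ satisfies $t^iH\in F\sA$ for some $i$, and since
$t\sA$ is prime this implies $H\in F\sA$. So $\mathfrak p=F\sA$.

It follows that $\psi(X)$, which is the special fibre of the image of
$\Psi$, is the zero set of $G$ and of the reduction of $F$. This
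contradicts Lemma \ref{notci}.
\end{proof}

\subsection{The base points}

\begin{proposition}\label{persist}
For every $t\in B$ close to $0$, the system $|L|$ on $X_t$ has dimension
three, maps $X_t$ onto an irreducible surface of degree $k$, and has
exactly $j$ base points. These are smooth points of $X_t$ if $e=1$, and
nodes if $e=2$.
\end{proposition}

\begin{proof}
The $x_i$ are a basis of $H^0(X_t,L)$. By Proposition \ref{gamma} they
satisfy $\mathcal G(x,t)=0$. Irreducibility of this form and generic
finiteness of the map are open conditions, so the image is the surface
that it defines.

Every base point on $X_t$ is close to one of the $j$ base points of $X$.
Let $p$ be one of the latter, and trivialize $\sL$ near $p$ by a $k$-th
root of $y$. By Lemma \ref{quotient}, $(x,\pi)$ embeds the germ
$(\sX,p)$ in $\CC^4\times B$ as a flat deformation of the complete
intersection \eqref{germ}. So this germ has equations
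\[
x_0=\sum_{i\geq0}h_i(x',t),\qquad \sum_{i\geq0}c_i(x',t)=0,
\]
with $h_i$ and $c_i$ homogeneous of degree $i$ in $x'$. For $t=0$ we
have $h_0=h_1=0$, $c_i=0$ for $i<e$, and $c_e=\bar q$. We claim that
\begin{equation}\label{claim}
h_0,\ c_0,\dots,c_{e-1}\quad\text{vanish identically.}
\end{equation}
Granting this, the origin of $\CC^4$ is a point of $X_t$ with tangent
cone $c_e(x',t)=0$, and it is the only base point near $p$. This proves
the proposition.

Suppose that \eqref{claim} fails along some arc, with parameter $t$.
Then
\[
\rho=\min\Bigl\{\ord_th_0,\ \frac{\ord_t c_i}{e-i}\ \ (0\leq i<e)\Bigr\}
\]
is finite and positive. After the base change $t\mapsto t^2$ it is an
integer. Substitute $x=t^\rho\xi$, and divide the two equations by
$t^\rho$ and $t^{e\rho}$ respectively. The new equations are holomorphic
in a neighbourhood of $\CC^4\times\{0\}$. For $t=0$ they define
\[
V=\{\xi_0=\beta,\quad \bar q(\xi')+\bar c(\xi')=0\}\subset\CC^4,
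\]
where $\beta\in\CC$ and $\deg\bar c<e$. By the choice of $\rho$ we have
$(\beta,\bar c)\neq(0,0)$. Since $\bar q$ is irreducible, $V$ is an
irreducible surface of degree $e$, and it is not a cone with vertex at
the origin.

All components of the rescaled family have dimension at least three, so
$V$ lies in the closure of the part where $t\neq0$. There
$\mathcal G(\xi,t)=0$, because $\mathcal G$ is homogeneous in $x$. Hence
$G$ vanishes on $V$. But the projection from the origin maps $V$
dominantly onto a surface of degree at most $e$ in $\PP^3$. Such a
surface cannot lie in $\{G=0\}$, which is irreducible of degree $k>e$.
This contradiction proves \eqref{claim}.
\end{proof}

\subsection{The moduli space}

\begin{proof}[Proof of Theorem \ref{components}]
By Corollary \ref{Xeps}, the surfaces $X_\epsilon$ give a holomorphic
map from a disc to the moduli space. Let $M_{e,k,j}$ be an irreducible
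component containing its image. It contains $X_0$, which lies in
$M_{\sH}$ by Proposition \ref{smoothing}; so $M_{e,k,j}\subset M_d$. By
Propositions \ref{X0} and \ref{ring} the complete system $|L|$ on $X_0$
has base points. By the uniqueness in Lemma \ref{root}, $X_0$ is not a
surface of degree $d$ in $\PP^3$. This proves (ii).

The properties in (i) define a constructible subset of $M_d$. By
Proposition \ref{persist} it contains an analytic neighbourhood of
$X_\epsilon$ for small $\epsilon\neq0$. So it contains a Zariski dense
open subset of $M_{e,k,j}$. This proves (i), and shows that
$M_{e,k,j}\neq M_{\sH}$.

Let $e=2$. The singular canonical models form a closed set, so all
members of $M_{e,k,j}$ are singular. A general member lies on no other
component, so (i) holds for all its small deformations. Its $j$ nodal
base points therefore persist, and Lemma \ref{BW} gives (iii).
\end{proof}

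\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{components}(i), the general member of $M_{2,k,j}$
determines $k$ and $j$. Hence
\begin{equation}\label{count}
\nu(d)\geq\#\{(n,k)\,:\ n\mid d,\ n>2,\ k\geq3,\ n\equiv2\bmod k^2\}.
\end{equation}
The pair $(11,3)$ gives (iii). For every $N$ there is, by Dirichlet's
theorem, an odd prime $d\equiv2\bmod 9^N$. The pairs $(d,3^i)$ with
$1\leq i\leq N$ show that $\nu(d)\geq N$, and this gives (ii).

For (i), let $\omega(d)$ be the number of distinct prime factors of $d$.
Suppose that five of them, $p_1,\dots,p_5$, are congruent to $2$ modulo
$9$. Let $c$ be any product of distinct prime factors of $d$ other than
$3,p_1,\dots,p_5$. As $2$ generates the group $(\ZZ/9)^*$, of order six,
one of the numbers $c\,p_1\cdots p_i$ with $0\leq i\leq5$ is congruent
to $2$ modulo $9$. Different choices of $c$ give different divisors of
$d$. Taking $k=3$ in \eqref{count}, we find
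\[
\nu(d)\geq2^{\omega(d)-6}-1 .
\]
The sum of $1/p$ over the primes $p\equiv2\bmod9$ diverges, so the
integers with fewer than five such prime factors have density zero. By
the theorem of Hardy and Ramanujan \cite{HR}, for every $\eta'>0$ the
integers with $\omega(d)<(1-\eta')\log\log d$ have density zero too.
This proves (i).
\end{proof}

\end{document}
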